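\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}{\partial}
\newcommand{\Om}[2]{\Omega_{#1}^{#2\text{-Witt}}}

\begin{document}

\title{$K$-Witt bordism by a single cut,\\ and the case of characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short computation of the bordism groups of oriented $K$-Witt spaces for every field $K$. It recovers theorems of Siegel and Friedman without an inductive sequence of singular surgeries. We also show by an explicit example that in characteristic $2$ the groups in dimensions $6,10,14,\ldots$ are $\Z_2$, and not $0$ as originally stated.
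\end{abstract}

\textbf{2020 Mathematics Subject Classification:} 55N33, 57Q20, 57N80

\textbf{Keywords:} intersection homology, Witt space, Witt bordism

\tableofcontents

\section{Introduction}

We have two aims: to simplify the computation of Witt bordism with field coefficients, and to correct its outcome in characteristic $2$. We begin with some context and leave the definitions to Section \ref{S: background}.

The intersection homology of Goresky and MacPherson \cite{GM1,GM2} satisfies a form of Poincar\'e duality on singular spaces, but in general it pairs two different groups. Siegel \cite{Si83} identified a local condition under which the middle perversity groups are dual to themselves. A compact oriented pseudomanifold that meets this condition over a field $K$ is a \emph{$K$-Witt space}. In dimension $2k$ such a space carries a nonsingular $(-1)^k$-symmetric intersection form. When the form is symmetric, its class $w$ in the Witt group $W(K)$ is a bordism invariant.

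Siegel computed the bordism groups $\Om{n}{K}$ for $K=\Q$, and Friedman \cite{Fr09} adapted the argument to $K=\Z_p$. Theorem 1.2 of \cite{Fr09} states that $\Om{n}{\Z_p}$ is $\Z$ for $n=0$, is $W(\Z_p)$ for positive $n\equiv 0\bmod 4$, and is $0$ otherwise. Friedman later found a gap for $p=2$ and $n\equiv2\bmod 4$, where a skew-symmetric form need not be alternating \cite{FrCor,Fr12}. He showed that these groups are $0$ for $n=2$ and either $0$ or $\Z_2$ for larger $n$, and left the choice open. We prove the following.

\begin{theorem}\label{T: main}
Let $K$ be a field and let $F$ be its prime field, $\Z_p$ or $\Q$. Then $\Om{n}{K}=\Om{n}{F}$, and these groups are as follows.
\begin{enumerate}
\item $\Om{0}{F}\cong\Z$, and $\Om{n}{F}=0$ if $n$ is odd or $n=2$.
\item If $n>0$ and $n\equiv0\bmod4$, then $w:\Om{n}{F}\to W(F)$ is an isomorphism.
\item If $n>2$, $n\equiv2\bmod4$, and $F\neq\Z_2$, then $\Om{n}{F}=0$.
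\item If $n>2$ and $n\equiv2\bmod4$, then $w:\Om{n}{\Z_2}\to W(\Z_2)\cong\Z_2$ is an isomorphism.
\end{enumerate}
\end{theorem}

Thus we prove Friedman's original statement in every case except $p=2$, $n=6,10,14,\ldots$, and in those cases we show that it is false.\footnote{In \cite{Fr15}, Friedman reports that these cases had already been settled by Goresky and Pardon \cite[Section 10]{GP}. As we recall it, the answer given there is that the groups vanish, but we have not been able to re-examine that text. Proposition \ref{P: odd} contradicts any such vanishing statement, so we verify it a second way in Remark \ref{R: check}. Nothing below relies on \cite{GP}.} The corrected coefficients do not disturb his description of the homology theory \cite[Theorem 1.3]{Fr09}, of which we also give a short proof:

\begin{theorem}\label{T: split}
For each prime $p$ and CW complex $Z$ there is a natural isomorphism
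$$\Om{n}{\Z_p}(Z)\cong\bigoplus_{r+s=n}H_r(Z;\Om{s}{\Z_p}).$$
\end{theorem}

The main task is to show that a space $X$ bounds if its form has a Lagrangian. The proof in \cite{Si83}, to which \cite{Fr09,Fr12} refer for most of the details, first makes $X$ irreducible. It then represents one isotropic class by an irreducible cycle, using general position and piping, and collapses a neighborhood of that cycle. Finally it determines the intersection form of the resulting space, and repeats.

We treat the whole Lagrangian at once. A connected sum with a sphere imposes any desired linear equation on the cycles of a subpolyhedron of $X$, so we can arrange that a subpolyhedron carries exactly the Lagrangian. The frontier of its regular neighborhood then cuts $X$ into two pieces on which the form is zero, and $X$ bounds a union of two cones. We need no irreducible spaces or cycles and no general position moves, and we never compute the effect of a singular surgery.

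\paragraph{Acknowledgment of sources.} Coning off regular neighborhoods is Siegel's idea, and Lemma \ref{L: cut} is a variant of his pinch bordism. Trading coefficients for multiplicities occurs, in a different form, in the irreducible cycles of \cite{Si83,Fr09}. Lemma \ref{L: nbhd} is in the spirit of the retractions in \cite[Section 3]{GM1} and of Siegel's study of neighborhoods of cycles. Thom spaces serve as generators in \cite{Fr09}, and the geometry of the quadric in Section \ref{S: odd} is classical \cite{Mi68}. To our knowledge, Lemma \ref{L: equation}, the reduction to one cut, and the example of Section \ref{S: odd} are new.

\section{Background material}\label{S: background}

We use only the foundations of intersection homology, all of which can be found in \cite{FrBook}, and elementary PL topology \cite{RS}.

\paragraph{Pseudomanifolds.} Spaces and chains are piecewise linear. A stratified pseudomanifold has a filtration $X=X^n\supset X^{n-2}\supset\cdots\supset X^0$ such that $X-X^{n-2}$ is a dense $n$-manifold, the \emph{regular part}. Each point of $X^i-X^{i-1}$, $i\le n-2$, has a filtered neighborhood $\R^i\times cL$, where the \emph{link} $L$ is a compact stratified pseudomanifold. Here $cL$ is the open cone, and $\bar cL$ will be the closed cone. An orientation is an integral orientation of the regular part, whatever the coefficient field. As in \cite{FrCor}, the regular part need not be connected.

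If $N$ is compact with collared boundary, we put $\hat N=N\cup\bar c(\bd N)$. Coning off an empty set adds nothing.

\paragraph{Intersection homology.} We need only the perversity $\bar m(c)=\lfloor (c-2)/2\rfloor$. An $i$-chain $\xi$ with coefficients in $K$ is \emph{allowable} if
$$\dim(|\xi|\cap X^{n-c})\le i-c+\bar m(c)\qquad\text{for all }c\ge2,$$
where a negative bound means that the intersection is empty. The allowable chains with allowable boundary form a complex with homology $IH_*(X)=I^{\bar m}H_*(X;K)$.

These groups are independent of the stratification and agree with ordinary homology on manifolds. They are invariant under stratum-preserving homotopy equivalences and satisfy excision and Mayer--Vietoris. They can be computed with the simplicial chains of any triangulation in which the $X^i$ are full subcomplexes \cite[Appendix]{MV86}.

\paragraph{The cone formula.} If $L$ is compact of dimension $l\geq 1$, then
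$$IH_i(cL)\cong\begin{cases}IH_i(L),& i<l-\bar m(l+1),\\ 0,& i\ge l-\bar m(l+1).\end{cases}$$
If $\dim N=2k$, an allowable $k$-cycle of $\hat N$ misses the cone point, because $k-2k+\bar m(2k)=-1$. Hence
\begin{equation}\label{E: onto}
IH_k(N)\to IH_k(\hat N)\quad\text{is surjective.}
\end{equation}

\paragraph{Witt spaces.} The \emph{$K$-Witt condition} requires $IH_j(L)=0$ for each link $L$ of even dimension $2j$. It is local and does not depend on the stratification. A \emph{$K$-Witt space} is a compact oriented pseudomanifold satisfying it. A $K$-Witt space with boundary is a compact oriented space with collared boundary whose interior and boundary are pseudomanifolds satisfying the condition. These define $\Om{n}{K}$. Directly from the definition:
\begin{equation}\label{E: cone}
\text{a Witt space $L$ bounds $\bar cL$ if $\dim L$ is odd, or if $\dim L=2j>0$ and $IH_j(L)=0$.}
\end{equation}

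For an $n$-dimensional Witt space $B$ with possibly empty boundary, the intersection pairing $IH_i(B)\otimes IH_{n-i}(B,\bd B)\to K$ is nonsingular. The intersection number of two cycles can be computed in any open set containing both. If they meet only transversely in the regular part, it is the usual count of intersection points. For a closed Witt space $X^{2k}$, the resulting \emph{intersection form} on $IH_k(X)$ is $(-1)^k$-symmetric.

\paragraph{Witt groups.} A \emph{Lagrangian} of a nonsingular form is a subspace $\Lambda$ with $\Lambda=\Lambda^\perp$. Every nonsingular alternating form has one. A nonsingular symmetric form has one exactly when its class in $W(K)$ is zero. The group $W(K)$ is generated by the rank one forms $\langle a\rangle$. The group $W(\Z_2)$ has order $2$, and $W(\Z_p)$ has order $4$ for odd $p$. See \cite[Chapters I, III, IV]{MH}.

\section{Spaces with forms of rank one}\label{S: examples}

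This section supplies generators for the bordism groups. All singular strata in the examples have even codimension, so the examples are Witt spaces over every field.

\subsection{Dimensions divisible by four}

\begin{proposition}\label{P: thom}
Let $j\ge1$ and let $a$ be an integer that is nonzero in $K$. There is a $4j$-dimensional $K$-Witt space with intersection form $\langle a\rangle$.
\end{proposition}
\begin{proof}
Let $N$ be the disk bundle of $\mathcal O(a)\oplus\mathcal O(1)^{\oplus(j-1)}$ over $\C P^j$. By \eqref{E: onto}, the zero section spans $IH_{2j}(\hat N)$. Its self-intersection number is the Euler number of the bundle, which is $a$.
\end{proof}

\subsection{The remaining dimensions in characteristic $2$}\label{S: odd}

\begin{proposition}\label{P: odd}
For each odd $k\ge3$ there is an oriented $2k$-dimensional $\Z_2$-Witt space whose intersection form over $\Z_2$ is $\langle1\rangle$.
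\end{proposition}
\begin{proof}
Coefficients are in $\Z_2$. Let $D$ be the unit ball of $\C^k$, and define $q:\bd D\to\C$ by $q(z)=z_1^2+\cdots+z_k^2$. For $x,y\in\R^k$,
$$q(x+iy)=|x|^2-|y|^2+2i\,x\cdot y.$$
The value $0$ is regular: at $z\in V=q^{-1}(0)$, the vectors $\bar z$ and $i\bar z$ are tangent to $\bd D$, and $dq$ sends them to $2$ and $2i$. So for a closed disk $\Delta\subset\C$ about $0$ of small radius $\epsilon$, we may identify $q^{-1}(\Delta)$ with $\Delta\times V$ in such a way that $q$ is the projection. Put
$$M=D\cup_{\Delta\times V}(\Delta\times\bar cV),\qquad X=\hat M.$$
We triangulate compatibly with this product and with the submanifolds named below. The singular strata of $X$ have codimensions $2k-2$ and $2k$. The regular part is $D$ with collars attached, so it is orientable.

Let $E=q^{-1}([\epsilon,1])$. The map $x+iy\mapsto(x/|x|,y)$ identifies $E$ with a tangent disk bundle of $S^{k-1}$. Its boundary is $\{\epsilon\}\times V$, and its zero section is the boundary of the real disk $D_\R=D\cap\R^k$.

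\emph{The rank is at most one.} Being an $S^{k-2}$-bundle over $S^{k-1}$, the manifold $V$ has a cell structure with four cells, of dimensions $0$, $k-2$, $k-1$, and $2k-3$. So $\dim H_{k-1}(V)\le1$. The cone formula gives $IH_i(cV)=0$ for $i\ge k-1$, and Mayer--Vietoris then gives $IH_k(M)\cong H_{k-1}(V)$. By \eqref{E: onto}, $\dim IH_k(X)\le1$.

\emph{The form is not zero.} The map $H_{k-1}(E)\to H_{k-1}(E,\bd E)$ is multiplication by the Euler number $\chi(S^{k-1})=2$, so it vanishes. Hence there is a $k$-chain $b$ in $E$ with $\bd b=\bd D_\R+R$, where $R$ is a cycle in $\{\epsilon\}\times V$. Form the $k$-cycle
$$\xi_+=D_\R+b+\bar cR,\qquad \bar cR\subset\{\epsilon\}\times\bar cV.$$
It meets the singular set in at most one point, which lies in the stratum of codimension $2k-2$. This is allowable, since $k-(2k-2)+\bar m(2k-2)=0$.

Multiplication by $i$ reverses the sign of $q$, so we have a second allowable cycle
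$$\xi_-=iD_\R+ib+\bar c(iR),\qquad \bar c(iR)\subset\{-\epsilon\}\times\bar cV.$$
Outside the interior of $D$, the cycle $\xi_+$ lies over positive values of $q$ and $\xi_-$ lies over negative values, so there they are disjoint. Inside $D$ they are the real and imaginary disks, which meet only at the origin, transversely. Therefore $\xi_+\cdot\xi_-=1$.
\end{proof}

\begin{remark}\label{R: check}
The rank can be confirmed without intersection numbers. Since $q(e^{i\theta}z)=e^{2i\theta}q(z)$, the space $\bd M$ fibers over the circle with fiber the Thom space $\hat E$. As the Euler number is even, $IH_i(\hat E;\Z_2)=0$ for $0<i<2k-2$; compare \cite[Section 3.1]{Fr09}. The Wang sequence gives $IH_k(\bd M)=0$. Hence $IH_k(X)\cong IH_k(M)\cong H_{k-1}(V)$, which is $\Z_2$ by the Gysin sequence.

For $k=3$, the singular set of $X$ is a $2$-sphere with generic link $V=\R P^3$. This is consistent with Friedman's result \cite{Fr12} that no example has only isolated singularities.
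\end{remark}

\section{$K$-Witt bordism groups}

After two preliminary observations, we prove Theorem \ref{T: main} in Subsection \ref{S: prime} and Theorem \ref{T: split} in Subsection \ref{S: homology}.

\subsection{Preliminaries}\label{S: prelim}

Both observations are known \cite[Sections 4.1 and 4.2]{Fr09}, and we include their brief proofs.

First, only the prime field $F$ of $K$ matters. In a fixed triangulation, the intersection $i$-chains are the kernel of an integer matrix, namely the part of the boundary map that goes from allowable $i$-simplices to non-allowable $(i-1)$-simplices. Kernels and homology commute with field extension, so $IH_*(L;K)\cong IH_*(L;F)\otimes_FK$. The Witt conditions over $K$ and $F$ therefore coincide, and $\Om{n}{K}=\Om{n}{F}$. \emph{From now on the coefficients are in $F$.}

Second, $w$ is well defined. Suppose that $X^{2k}=\bd B$, with inclusion $\iota$. Let $\Lambda\subset IH_k(X)$ be the kernel of $\iota_*$, which is also the image of $\bd:IH_{k+1}(B,X)\to IH_k(X)$. We have $\bd y\cdot x=\pm\, y\cdot\iota_*x$, so duality in $B$ gives $\Lambda^\perp=\ker\iota_*=\Lambda$. Thus $w:\Om{2k}{F}\to W(F)$ is a homomorphism whenever the forms are symmetric, that is, when $k$ is even or $F=\Z_2$.

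\subsection{Witt bordism over a prime field}\label{S: prime}

Let $X$ be a Witt space of dimension $2k>0$. Call a compact subpolyhedron $P\subset X$ \emph{thin} if $\dim P\le k$ and
$$\dim(P\cap X^{2k-c})\le k-c+\bar m(c)\qquad\text{for all }c\ge2.$$
The union of the supports of finitely many allowable $k$-cycles is thin. Conversely, every $k$-cycle in a thin $P$ is allowable. We write $A(P)\subset IH_k(X)$ for the subspace of classes represented by such cycles.

We state three lemmas, deduce Theorem \ref{T: main}, and then prove the lemmas. By a \emph{cut} of $X$ we mean a decomposition $X=N\cup N^*$ into two Witt spaces with boundary that meet in their common boundary.

\begin{lemma}\label{L: equation}
Let $k\ge2$, let $P\subset X$ be thin, and let $\phi:IH_k(X)\to F$ be linear. Then there are a Witt space $X'$ bordant to $X$, a thin $P'\subset X'$, and an isometry $IH_k(X')\cong IH_k(X)$ taking $A(P')$ onto $A(P)\cap\ker\phi$.
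\end{lemma}

\begin{lemma}\label{L: nbhd}
If $P\subset X$ is thin, there is a cut $X=N\cup N^*$ such that $P\cap N^*=\emptyset$ and the image of $IH_k(N)$ in $IH_k(X)$ is $A(P)$.
\end{lemma}

\begin{lemma}\label{L: cut}
Let $X=N\cup N^*$ be a cut. If the intersection form of $X$ vanishes on the image of $IH_k(N)$, and also on the image of $IH_k(N^*)$, then $X$ bounds.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T: main}]
Witt spaces and bordisms of dimension at most $1$ are manifolds, so $\Om{0}{F}\cong\Z$. The odd-dimensional groups vanish by \eqref{E: cone}. Now let $\dim X=2k>0$.

\emph{If $A(P)$ is a Lagrangian for some thin $P$, then $X$ bounds.} Indeed, take the cut of Lemma \ref{L: nbhd}. The image of $IH_k(N)$ is $A(P)$. Cycles in $N^*$ miss $P$, so the image of $IH_k(N^*)$ lies in $A(P)^\perp=A(P)$. The form vanishes on $A(P)$, and Lemma \ref{L: cut} applies.

If $k=1$, then $X$ is obtained from a closed oriented surface $S$ by identifications among finitely many points, and $IH_1(X)\cong H_1(S)$ with its usual form \cite[Section 4]{GM1}. Take $P$ to consist of one meridian of each handle of $S$, avoiding $X^0$. Then $A(P)$ is a Lagrangian, so $\Om{2}{F}=0$.

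Let $k\ge2$, and suppose that the form of $X$ has a Lagrangian $\Lambda$. Start with the union $P$ of the supports of cycles representing a basis of $IH_k(X)$, so that $A(P)=IH_k(X)$. Write $\Lambda$ as the intersection of the kernels of finitely many linear functionals, and apply Lemma \ref{L: equation} to each in turn. We reach a space bordant to $X$ with a thin subpolyhedron that carries exactly $\Lambda$. Hence $X$ bounds.

This proves the injectivity of $w$ in (2) and (4). It also proves (3), where the form is alternating. Every nonzero element of $F$ is an integer times a square, so $w$ is onto in (2) by Proposition \ref{P: thom}. It is onto in (4) by Proposition \ref{P: odd}.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{L: equation}]
Triangulate $X$ with $P$ and the $X^i$ as subcomplexes. For a chain $z\in C_k(P)$ and an oriented $k$-simplex $\sigma$, let $z(\sigma)$ be the coefficient of $\sigma$ in $z$. Regard $\phi$ as a functional on the $k$-cycles of $P$ and extend it to $C_k(P)$. We may assume that it is nonzero, as otherwise $(X',P')=(X,P)$ will do. Because $F$ is a prime field, after rescaling $\phi$ we can write
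$$\phi(z)=z(\sigma_1)+\cdots+z(\sigma_r)$$
for some list of oriented $k$-simplices of $P$, with repetitions allowed. Choose distinct points $x_i$ in the interiors of the $\sigma_i$. They lie in the regular part of $X$, since $P$ meets the singular set in dimension at most $k-2$.

Next choose distinct points $y_1,\ldots,y_r\in S^k$ and consider the join
$$\Theta=S^{k-1}*\{y_1,\ldots,y_r\}\ \subset\ S^{k-1}*S^k=S^{2k}.$$
It consists of $k$-disks $e_1,\ldots,e_r$ with centers $y_i$ and a common boundary. Orient them so that $\bd e_i=S^{k-1}$.

Both $(X,P)$ near $x_i$ and $(S^{2k},\Theta)$ near $y_i$ look like $(\R^{2k},\R^k)$. Form the connected sum of these pairs at $x_i$ and $y_i$, for all $i$ at once. That is, remove small standard open ball pairs and glue the resulting sphere pairs $(S^{2k-1},S^{k-1})$ by maps that reverse both boundary orientations. Call the result $(X',P')$. Nothing has changed near the singular set, so $X'$ is a Witt space and $P'$ is thin. Gluing $D^{2k+1}$ to one end of $X\times[0,1]$ along the small balls gives a bordism from $X$ to $X'$.

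\emph{The cycles of $P'$.} For $z\in C_k(P)$, let $z'$ be the chain of $P'$ obtained from $z+\sum_i z(\sigma_i)e_i$ by deleting the small disks. The boundaries of the deleted disks cancel in pairs, so
$$\bd z'=\bd z+\phi(z)\,S^{k-1}.$$
Each open $k$-simplex of $P$, summed with the open disks attached to it, is a connected oriented manifold that is open in $P'$. A $k$-cycle of $P'$ has constant coefficient on each of these, and so it has the form $z'$. The two terms of $\bd z'$ have disjoint supports. Thus the $k$-cycles of $P'$ are exactly the $z'$ with $\bd z=0$ and $\phi(z)=0$.

\emph{The isometry.} Let $X_0$ be $X$ with the small open balls removed. Each of $X$ and $X'$ has the form $X_0\cup G$, where the manifold $G$ is either a union of balls or a sphere with $r$ holes. In both cases $G$ has homology only in degrees $0$ and $2k-1$. Since $k\ge2$, the groups $H_k(G)$, $H_k(G,\bd G)$, and $H_{k+1}(G,\bd G)$ vanish. By excision, the inclusions induce isomorphisms
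$$IH_k(X)\xleftarrow{\ \cong\ }IH_k(X_0)\xrightarrow{\ \cong\ }IH_k(X'),$$
and these preserve intersection numbers.

Finally, let $z$ be a cycle of $P$ with $\phi(z)=0$. Replace each small disk of $z$ by a disk with the same boundary in $\bd X_0$, obtaining an allowable cycle $z_0$ in $X_0$. Then $z-z_0$ and $z'-z_0$ are $k$-cycles in the respective manifolds $G$, where they bound. So $[z]$ corresponds to $[z']$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L: nbhd}]
Choose a triangulation $T$ of $X$ in which $P$ and the $X^i$ are full subcomplexes. Let $f:X\to[0,1]$ be the simplicial map with $f^{-1}(0)=P$, and put
$$N=f^{-1}[0,\tfrac12],\qquad N^*=f^{-1}[\tfrac12,1].$$
The level set $f^{-1}(\frac12)$ crosses transversely every simplex that it meets. So it has a stratum-preserving bicollar, its links are links of $X$, and $X=N\cup N^*$ is a cut.

The space $N$ is the derived neighborhood of $P$ \cite[Chapter 3]{RS}. In a suitable derived subdivision of $T$, its simplices are the flags $[\sigma_0<\cdots<\sigma_j]$ of simplices of $T$ that meet $P$. As $P$ is full, $\rho\sigma=\sigma\cap P$ is a face of $\sigma$, and $\rho$ defines a simplicial retraction of $N$ onto $P$. The prism operator
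$$h[\sigma_0,\ldots,\sigma_j]=\sum_{i=0}^j(-1)^i[\rho\sigma_0,\ldots,\rho\sigma_i,\sigma_i,\ldots,\sigma_j],$$
in which terms with a repeated vertex are zero, satisfies $\bd h+h\bd=1-\rho$.

Represent a class of $IH_k(N)$ by an allowable simplicial cycle $\xi$. Then $\rho\xi$ is a $k$-cycle in $P$, hence allowable, and $\bd h\xi=\xi-\rho\xi$. It suffices to show that $h\xi$ is allowable. Let $s=[\sigma_0,\ldots,\sigma_k]$ be a simplex of $\xi$, and let $t$ be the $i$th term of $hs$. The face $t\cap X^{2k-c}$ is spanned by an initial segment of the vertices of $t$, and there are two cases.
\begin{itemize}
\item The segment stops before $\sigma_i$. Then the face lies in $P\cap X^{2k-c}$.
\item The segment reaches $\sigma_i$. Then the face has exactly one more vertex than $s\cap X^{2k-c}$.
\end{itemize}
In either case its dimension is at most $(k+1)-c+\bar m(c)$, as required. So the image of $IH_k(N)$ lies in $A(P)$. The reverse inclusion holds because $P\subset N$.
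\end{proof}

\begin{proof}[Proof of Lemma \ref{L: cut}]
The common boundary $Y=N\cap N^*$ has odd dimension, so $\hat N$ and $\hat N^*$ are Witt spaces. By \eqref{E: onto}, every class of $IH_k(\hat N)$ is represented in the interior of $N$, where intersection numbers agree with those of $X$. So the form of $\hat N$ is zero. It is also nonsingular, and therefore $IH_k(\hat N)=0$. Likewise $IH_k(\hat N^*)=0$.

By \eqref{E: cone}, the cones $\bar c\hat N$ and $\bar c\hat N^*$ are Witt spaces with boundary. Their boundaries contain oppositely oriented copies of $\bar cY$, along which we glue:
$$B=\bar c\hat N\ \cup_{\bar cY}\ \bar c\hat N^*.$$
The new interior points have the neighborhood $cY\times\R$, which satisfies the Witt condition. Near $Y$, the space $B$ is the product of $Y$ with two half-planes glued along a boundary ray, and these form a half-plane. Thus $N\cup N^*$ is locally collared in $B$, and hence collared \cite[Theorem 2.25]{RS}. So $B$ is a Witt space with boundary $X$.
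\end{proof}

\subsection{The associated homology theory}\label{S: homology}

Write $h_*$ for $\Z_p$-Witt bordism and $\Omega_s$ for its coefficients. This is a homology theory \cite{Ak75}, \cite[Chapter IV]{Si83}. Taking the product with a smooth oriented manifold does not change links, so there is an external product of $\Omega^{SO}_*$ with $h_*$. We use reduced theories, extended to finite spectra by suspension.

As in \cite{Fr09}, the essential input is that $MSO$, localized at $2$, is a wedge of Eilenberg--MacLane spectra \cite{Wa60}, \cite[Chapter IV]{RUD}. This provides a transformation of homology theories
$$\tau:H_*(-;\Z_{(2)})\to\Omega^{SO}_*(-)\otimes\Z_{(2)}$$
that sends $1$ to the class of a point. We will not need the module spectrum structure constructed in \cite{Fr09}.

\begin{proof}[Proof of Theorem \ref{T: split}]
By Theorem \ref{T: main}, $\Omega_s$ is a finite $2$-group for $s>0$. Decompose it into cyclic summands, and let $v$ generate one of them, of order $m$. Let $C=S^0\cup_me^1$ be the Moore spectrum. Its Spanier--Whitehead dual $C^*$ lies in a cofiber sequence $C^*\to S^0\xrightarrow{m}S^0$, so $v$ lifts to a class $\tilde v\in h_s(C^*)$. For finite $Z$, consider the composite
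\begin{align*}
H_r(Z;\Z_m)=H_r(Z\wedge C;\Z_{(2)})&\xrightarrow{\ \tau(\cdot)\times\tilde v\ }h_{r+s}(Z\wedge C\wedge C^*)\otimes\Z_{(2)}\\
&\longrightarrow h_{r+s}(Z)\otimes\Z_{(2)},
\end{align*}
where the last map is induced by the evaluation $C\wedge C^*\to S^0$. For $Z=S^0$ it sends $1$ to $v$, since $C^*\to S^0$ is dual to the inclusion of the bottom cell of $C$.

Summing over all $v$, and using $\tau$ itself for $s=0$, we obtain a transformation
$$\theta:H_n(Z;\Z_{(2)})\oplus\bigoplus_{s>0}H_{n-s}(Z;\Omega_s)\to h_n(Z)\otimes\Z_{(2)}.$$
It is an isomorphism on coefficients, and therefore for all finite $Z$. Let $\lambda$ be the composite of localization, $\theta^{-1}$, and projection to the summands with $s>0$. Let $\mu:h_n(Z)\to H_n(Z;\Z)$ be given by the fundamental class. Then
$$(\mu,\lambda):h_n(Z)\to\bigoplus_{s\ge0}H_{n-s}(Z;\Omega_s)$$
is again a transformation of homology theories that is an isomorphism on coefficients, and so for all finite $Z$. Both sides are direct limits over finite subcomplexes, which gives the general case.
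\end{proof}

\end{document}
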